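\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathfrak h}

\title{A second positivity for $b$--Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz numbers, Jack functions, Cherednik operators, Hilbert schemes}
\thanks{\emph{2020 Mathematics Subject Classification:} 05E05, 05A15, 14N10, 14C05.}

\begin{document}

\begin{abstract}
Weighted $b$--Hurwitz numbers are known to be positive in $b$. We show that they obey a second, independent positivity law. Written homogeneously in $t_1=1+b$ and $t_2=-1$, connected double $b$--Hurwitz numbers have non-negative coefficients, in every genus and for all profiles. This holds for simple and monotone numbers, and whenever the weight is the moment generating function of a positive measure on the half-line. It follows from a new formula, valid for every weight, that sums all genera at once. For one-part numbers we also prove Schur positivity and log-concavity.
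\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the positivity questions that surround the Jack deformation of Hurwitz theory. Our results are stated in Subsection~\ref{subsec:aims}, which experts can read directly.

\subsection{Historical background}
Hurwitz numbers count branched covers of the sphere, or equivalently factorisations in the symmetric group. In the \emph{double} problem two ramification profiles are prescribed. The remaining ramification is governed by a weight generating function $G(z)$, evaluated on the Jucys--Murphy elements \cite{GPH}. The choice $G=e^z$ gives simple Hurwitz numbers. The choice $G=(1-z)^{-1}$ gives the monotone ones, which describe the expansion of the HCIZ integral \cite{GGN}.

\subsection{Jack functions and positivity}
Goulden and Jackson \cite{GJ} replaced Schur functions by Jack functions with parameter $\alpha=1+b$ in the series that counts covers with three profiles. Their \emph{$b$--conjecture} says that the connected coefficients are polynomials in $b$ with non-negative integer coefficients. Polynomiality was proved in \cite{DF}, and integrality in \cite{Moz}, following \cite{BD} for the disconnected coefficients. Positivity is open, and strengthenings of it are proposed in \cite{Moz,Thi}.

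For two profiles and a weight $G$, Chapuy and Do\l{\k e}ga \cite{CD} proved that the coefficients count generalized covers, each weighted by a power of $b$. These are the \emph{$b$--Hurwitz numbers}. The monotone case is studied further in \cite{BCD,CoDo}.

\subsection{Cuts, joins and twists}
Fesler, Hahn, Karev and Markwig \cite{FHKM} attach separate weights $C$, $J$, $T$ to cuts, joins and twists. At $2CJ=1+b$ and $T=b$ they obtain tropical counts of double simple and single monotone $b$--Hurwitz numbers. Mozgovoy \cite{Moz} realizes weighted $b$--Hurwitz numbers in the equivariant cohomology of Hilbert schemes of the plane. There the natural variables are two torus weights $t_1,t_2$, and
\[
T=t_1+t_2,\qquad 2CJ=-t_1t_2,\qquad 1+b=-t_1/t_2 .
\]
The positivity theorems and conjectures above all concern the region $t_1t_2\le0$. For $t_1,t_2>0$, that is for $b<-1$, each handle of a cover carries a minus sign, and the counts of \cite{CD,FHKM} become alternating sums.

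\subsection{Aims and contribution}\label{subsec:aims}
Our aim is to show that these signs cancel completely. For partitions $\mu,\nu$ of $n\ge1$ and $g\in\{0,\frac12,1,\dots\}$, let $P^G_g(\mu,\nu)$ be the connected $b$--Hurwitz number of genus $g$, multiplied by $n(1+b)$ and made homogeneous of degree $2g$ in $t_1,t_2$ (Definition~\ref{def:P}). We call $G$ a \emph{Stieltjes weight} if
\[
G(z)=\sum_{k\ge0}\frac{z^k}{k!}\int_{[0,\infty)}s^k\,d\pi(s)
\]
for a positive measure $\pi$ whose moments are all finite. Sums and products of Stieltjes weights are Stieltjes. In particular, so is $e^{az}\prod_i(1-v_iz)^{-a_i}$ for all real $a,a_i,v_i\ge0$. Our main result is Theorem~\ref{th:pos}.

\begin{theorem*}
Let $G$ be a Stieltjes weight. For all $g,\mu,\nu$, the polynomial $P^G_g(\mu,\nu)$ has non-negative coefficients in $t_1$ and $t_2$.
\end{theorem*}

Thus double simple and double monotone $b$--Hurwitz numbers have alternating coefficients in the Jack parameter. Unless they vanish identically, they have no real zero $b<-1$. This is a different condition from positivity in $b$: of the two polynomials $\pm t_1t_2$, each satisfies exactly one of them.

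The reason for the positivity is a new enumerative model. We define \emph{histories}, in which threads are born, interact and die. Every history $\hh$ has a graph, with first Betti number $\beta(\hh)$. In Theorem~\ref{th:formula} we prove the following, with notation explained in Subsection~\ref{subsec:hist}.

\begin{theorem*}
Let $G(z)=\sum_{j=1}^r\gamma_j(1-z)^{-j}$. Then
\[
\sum_gP^G_g(\mu,\nu)=\sum_{\hh}\gamma(\hh)\,t_2^{\beta(\hh)}\prod_{i\ge2}\frac1{k_i-m_it_1}.
\]
The sum runs over connected histories of type $(\mu,\nu)$, the factor $\gamma(\hh)$ is a monomial in the $\gamma_j$, and $k_i\ge1$, $m_i\ge0$ are integers.
\end{theorem*}

Every power series agrees with such a $G$ to any given order, so the formula computes all weighted double $b$--Hurwitz numbers. Unlike a tropical cover, a history in general contributes to infinitely many genera.

For one-part numbers more is true, and polynomial weights are allowed. This is Theorem~\ref{th:one}.

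\begin{theorem*}
Let $G(z)=e^{az}\prod_i(1+u_iz)\prod_i(1-v_iz)^{-1}$. The coefficient of any monomial in $a,u_i,v_i$ in $P^G_g((n),(1^n))$ is Schur positive in $t_1,t_2$, and its coefficients form a log-concave sequence.
\end{theorem*}

We do not settle the $b$--conjecture, since our method treats only two profiles. Remark~\ref{rem:three} explains what the same positivity for three profiles would imply.

Several ideas come from elsewhere. The model was suggested by letting $q,t\to1$ in the formula of Carlsson and Mellit for powers of the nabla operator \cite{CM}. This limit corresponds to $G=e^z$, and our proof does not use their formula. The kernels of Section~\ref{sec:rec} are partial versions of Sahi's non-symmetric Cauchy kernel \cite{Sahi}. We use Euler's identity as in the standard degree-by-degree construction of the Dunkl kernel, and the passage to the logarithm is a Mayer cluster expansion. Section~\ref{sec:one} follows the approach of Graham \cite{Gra} to equivariant positivity and that of Huh \cite{Huh} to log-concavity. Alternating signs in the Jack parameter can be seen in the tables of Gaussian $\beta$--moments in \cite{WF}.

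\section{Jack functions and Cherednik operators}\label{sec:prelim}

This section fixes our normalization and lists the standard facts that we use.

\subsection{$b$--Hurwitz numbers}
Put $\alpha=1+b$ and $\theta=1/\alpha$, and regard $\theta$ as an indeterminate. Let $J_\lambda$ be the Jack function in which $\mathrm p_1^{|\lambda|}$ has coefficient $1$, and let $\mathrm j_\lambda$ be its squared norm. We have the Cauchy identity \cite[VI.10]{Mac}
\begin{equation}\label{eq:cauchy}
\Pi:=\prod_{a,a'}(1-x_ay_{a'})^{-\theta}=\sum_\lambda\frac{J_\lambda(x)J_\lambda(y)}{\mathrm j_\lambda}.
\end{equation}
The box in row $i$ and column $j$ has content $c_b(\square)=\alpha(j-1)-(i-1)$. For $G\in\mathbb R[[z]]$, with no condition on $G(0)$, set
\[
\tau^G=\sum_\lambda\frac{J_\lambda(\mathrm p)J_\lambda(\mathrm q)}{\mathrm j_\lambda}\prod_{\square\in\lambda}G(\hbar c_b(\square)),
\]
where $\mathrm p_k$ and $\mathrm q_k$ are the power sums of $x$ and $y$.

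\begin{definition}\label{def:P}
For $\mu,\nu\vdash n$ we put
\begin{align*}
H^G_g(\mu,\nu;b)&=n\alpha\,[\hbar^{2g-2+\ell(\mu)+\ell(\nu)}\,\mathrm p_\mu\mathrm q_\nu]\log\tau^G,\\
P^G_g(\mu,\nu)&=(-t_2)^{2g}\,H^G_g(\mu,\nu;-1-t_1/t_2).
\end{align*}
\end{definition}

So $P^G_g$ is the homogeneous function of degree $2g$ that equals $H^G_g$ at $(t_1,t_2)=(\alpha,-1)$. For fixed $g,\mu,\nu$ it depends polynomially on finitely many coefficients of $G$.

\subsection{Cherednik operators}
Fix $N$, and let $s_{ac}$ exchange $x_a$ and $x_c$. The Dunkl operators
\[
D_a=\frac{\partial}{\partial x_a}+\theta\sum_{c\ne a}\frac{1}{x_a-x_c}(1-s_{ac}),\qquad a\in[N],
\]
commute with each other \cite{Dun}. Write $\mathsf E=\sum_ax_a\partial/\partial x_a$. Directly from the definition, for $c\neq a$,
\begin{gather}
[D_a,x_c]=-\theta s_{ac},\qquad [D_a,x_a]=1+\theta\sum_{d\ne a}s_{ad},\label{eq:comm}\\
\sum_ax_aD_a=\mathsf E+\theta\sum_{a<d}(1-s_{ad}).\label{eq:euler}
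\end{gather}
For a list $\mathbf a=(a_1,\dots,a_k)$ of distinct elements of $[N]$ and $i\le k$, define
\begin{align*}
Y^{\mathbf a}_i&=D_{a_i}x_{a_i}-1-\theta(N-1)-\theta\sum_{h<i}s_{a_ha_i}\\
&=x_{a_i}D_{a_i}-\theta(N-1)+\theta\sum_{c\notin\{a_1,\dots,a_i\}}s_{a_ic}.
\end{align*}
This operator preserves degrees and depends only on $a_1,\dots,a_i$. For $w\in S_N$ we have $wY^{\mathbf a}_iw^{-1}=Y_i^{w\mathbf a}$. For $\mathbf a=(1,\dots,N)$ these are the Cherednik operators.

\begin{theorem}[\cite{Opd,KS}]\label{th:spec}
The Cherednik operators commute and are simultaneously diagonalizable on $\mathbb R(\theta)[x_1,\dots,x_N]$. This space is the direct sum of subspaces $U_\lambda$, indexed by partitions with at most $N$ parts. Here $U_\lambda$ is spanned by the joint eigenvectors whose eigenvalues are a rearrangement of $(\lambda_i-\theta(i-1))_{i\le N}$. Each $U_\lambda$ is $S_N$--stable and contains $J_\lambda(x_1,\dots,x_N)$.
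\end{theorem}

By conjugation, the same holds for every ordering $\mathbf a$ of $[N]$, with the same spaces $U_\lambda$.

\section{A recursion for partially symmetric kernels}\label{sec:rec}

In this section we embed $\tau^G$ in a family of series that satisfies a closed linear system. Throughout, $G(z)=\sum_{j=1}^r\gamma_j(1-z)^{-j}$. We work over the field $\mathbb R(\theta)((\hbar))$ and put
\begin{equation}\label{eq:v}
v=-\theta/\hbar,\qquad f_j=\gamma_jv^j,\qquad R(z)=\frac1{v+z},\qquad F(z)=\sum_{j=1}^rf_jR(z)^j.
\end{equation}
Then $F(\theta c_b)=G(\hbar c_b)$. Let $\widehat G$ act on $U_\lambda$ by the scalar $\prod_{\square\in\lambda}G(\hbar c_b(\square))$. It commutes with $S_N$ and with every $Y_i^{\mathbf a}$.

\begin{lemma}\label{lm:inter}
If $a$ does not occur in $\mathbf a$, then
\begin{align}
Y_i^{\mathbf a}x_a&=x_aY_{i+1}^{(a,\mathbf a)},& D_aY_i^{\mathbf a}&=Y_{i+1}^{(a,\mathbf a)}D_a,\label{eq:intY}\\
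\widehat Gx_a&=x_aF(Y_1^{(a)})\widehat G,& D_a\widehat G&=F(Y_1^{(a)})\widehat GD_a.\label{eq:intG}
\end{align}
\end{lemma}

\begin{proof}
Let $c=a_i$. By \eqref{eq:comm},
\[
D_cx_cx_a=x_a(D_cx_c-\theta s_{ac}),\qquad D_aD_cx_c=(D_cx_c-\theta s_{ac})D_a.
\]
The transpositions $s_{a_ha_i}$ commute with $x_a$ and $D_a$. This gives \eqref{eq:intY}.

Now let $\mathbf a$ have length $N-1$. Then $Y_N^{(\mathbf a,a)}=x_aD_a-\theta(N-1)$, so
\[
Y_N^{(\mathbf a,a)}x_a=x_a(Y_1^{(a)}+1).
\]
Take a joint eigenvector $\phi\in U_\lambda$ of the $Y_h^{(a,\mathbf a)}$, and let $\lambda_i-\theta(i-1)$ be its first eigenvalue. By the last display and \eqref{eq:intY}, $x_a\phi$ is a joint eigenvector of the $Y_h^{(\mathbf a,a)}$. Its eigenvalues are those of $\phi$, with this one increased by $1$. As $\theta$ is an indeterminate, $x_a\phi$ lies in $U_{\lambda^+}$, where $\lambda^+$ is $\lambda$ with a box added in row $i$. That box has $\theta c_b=\lambda_i-\theta(i-1)$, which proves the first identity in \eqref{eq:intG}.

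Finally, $x_aD_a$ commutes with $\widehat G$. Hence $x_aD_a\widehat G=\widehat Gx_aD_a=x_aF(Y_1^{(a)})\widehat GD_a$, and we cancel $x_a$.
\end{proof}

\begin{definition}
A \emph{state} is a list $S=((a_1,a_1',j_1),\dots,(a_k,a_k',j_k))$. The $a_i\in[N]$ are distinct, the $a_i'\in[N]$ are distinct, and the \emph{counters} $j_i$ are non-negative integers. We set
\[
\Omega_S=\Pi\prod_{i=1}^k\frac1{1-x_{a_i}y_{a_i'}},\qquad
\Psi(S)=\prod_{i=1}^kR(Y_i^{\mathbf a})^{j_i}\;\widehat G\,\Omega_S.
\]
Both alphabets have $N$ letters, and the operators act on $x$.
\end{definition}

By \eqref{eq:cauchy}, the empty state gives $\Psi(\emptyset)=\tau^G(x,y)$.

\begin{proposition}\label{prop:rec}
The series $\Psi(S)$ satisfy the following relations.
\begin{enumerate}
\item Suppose all $j_i\ge1$, and let $S^i$ be $S$ with $j_i$ lowered by one. Then
\[
(kv+\mathsf E)\Psi(S)=\theta\binom k2\Psi(S)+\sum_{i=1}^k\Psi(S^i)
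+\theta\sum_{a,a'}\sum_{j=1}^rx_ay_{a'}f_j\,\Psi\big((a,a',j),S\big),
\]
where $a$ avoids all $a_i$ and $a'$ avoids all $a_i'$.
\item For two adjacent entries and $j\ge1$,
\begin{align*}
\Psi\big(\dots,(a,a',0),(c,c',j),\dots\big)={}&\Psi\big(\dots,(c,c',j),(a,a',0),\dots\big)\\
&+\theta\sum_{l=1}^{j}\Psi\big(\dots,(a,c',l),(c,a',j+1-l),\dots\big).
\end{align*}
\item For a last entry with counter zero,
\[
\Psi\big(S,(a,a',0)\big)=\Psi(S)+\sum_{j=1}^rx_ay_{a'}f_j\,\Psi\big((a,a',j),S\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The series $\Psi(S)$ is symmetric in the $x_a$ with $a\notin\mathbf a$. Sum the second expression for $Y_i^{\mathbf a}$ over $i$. Use \eqref{eq:euler} and the identity $\binom N2-\binom{N-k}2-k(N-1)=-\binom k2$. We obtain
\[
\sum_{i=1}^kY_i^{\mathbf a}\,\Psi(S)=\Big(\mathsf E-\theta\binom k2-\sum_{a\notin\mathbf a}x_aD_a\Big)\Psi(S).
\]
On the left, $(v+Y_i^{\mathbf a})\Psi(S)=\Psi(S^i)$. For the right-hand side, note that
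\[
\frac1{x_a-x_c}\Big(\frac1{1-x_cy}-\frac1{1-x_ay}\Big)=\frac{-y}{(1-x_ay)(1-x_cy)}.
\]
For $a\notin\mathbf a$ this gives
\[
D_a\Omega_S=\theta\Big(\sum_{a'=1}^N\frac{y_{a'}}{1-x_ay_{a'}}-\sum_{i=1}^k\frac{y_{a_i'}}{1-x_ay_{a_i'}}\Big)\Omega_S .
\]
Moving $D_a$ to the right with Lemma~\ref{lm:inter}, we find
\[
D_a\Psi(S)=\theta\sum_{a'\notin\{a_1',\dots,a_k'\}}\sum_jy_{a'}f_j\,\Psi\big((a,a',j),S\big),
\]
and (1) follows.

(2) Let the two entries have positions $i$ and $i+1$. Write $s=s_{ac}$, $Y_h=Y_h^{\mathbf a}$ and $Y'=Y_i^{s\mathbf a}$. Then $Y'=sY_is=Y_{i+1}+\theta s$, so
\[
R(Y_{i+1})-R(Y')=\theta R(Y_{i+1})\,s\,R(Y')=\theta R(Y_{i+1})R(Y_i)\,s .
\]
A telescoping sum now gives
\[
R(Y_{i+1})^j=R(Y')^j+\theta\sum_{l=1}^jR(Y_i)^lR(Y_{i+1})^{j+1-l}\,s .
\]
For $h\ne i,i+1$ we have $Y_h^{s\mathbf a}=Y_h$. The operator $s$ commutes with these $Y_h$ and with $\widehat G$. On $\Omega_S$ it has the effect of exchanging $a'$ and $c'$. This proves (2).

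(3) Let $\Omega^+=\Omega_S/(1-x_ay_{a'})$, so that $\Omega^+=\Omega_S+x_ay_{a'}\Omega^+$. Apply $\prod_iR(Y_i^{\mathbf a})^{j_i}\widehat G$ to this identity, and move $x_a$ to the left with Lemma~\ref{lm:inter}.
\end{proof}

\section{Histories and positivity of $b$--Hurwitz numbers}\label{sec:hist}

We now solve the system of Proposition~\ref{prop:rec} and take the logarithm.

\subsection{Histories}\label{subsec:hist}
Consider an ordered list of \emph{living threads}. Each has a positive integer counter, and holds one red and one blue token. To \emph{load} a thread means to put it at the front of the list, set its counter to some $j\in[r]$, and add one unit of charge to each of the two tokens it holds. This loading has weight $\gamma_j$.

\begin{definition}\label{def:hist}
A \emph{history} is a finite sequence of the following moves that starts and ends with the empty list.
\begin{itemize}
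\item \emph{Birth.} Create a thread with two new uncharged tokens, and load it. Optionally \emph{tie} its red token to the red token of one other living thread. Independently, optionally tie its blue token to the blue token of one other living thread.
\item \emph{Tick.} Lower by one a counter that is at least $2$.
\item \emph{Death.} Remove a thread with counter $1$.
\item \emph{Renewal.} Load again a thread with counter $1$.
\item \emph{Bond.} Choose an unordered pair of living threads. The list does not change.
\item \emph{Crossing.} Choose a thread with counter $1$, a thread further down the list with counter $j$, and $l\in[j]$. Move the first thread immediately in front of the second. Give them the counters $l$ and $j+1-l$ respectively, and exchange their blue tokens.
\end{itemize}
\end{definition}

Ties divide the red tokens into classes. The total charges of these classes form a partition $\mu$. The blue tokens give a partition $\nu$ in the same way, and $(\mu,\nu)$ is the \emph{type} of the history $\hh$. The number $n=|\mu|=|\nu|$ counts the loadings, and $\gamma(\hh)$ is the product of their weights. If $\hh$ has $L$ moves, then for $i\le L$ we put
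\begin{align*}
k_i&=\text{the number of living threads just before move $i$},\\
m_i&=\text{the number of loadings among the moves $i,i+1,\dots,L$}.
\end{align*}

The \emph{graph} of $\hh$ has the threads as its vertices. It has one edge for each tie, bond and crossing, joining the two threads involved. A history is \emph{connected} if its graph is non-empty and connected, and $\beta(\hh)$ is then the first Betti number of the graph.

Edges only join threads that are alive at the same time. So a connected history has $k_i\ge1$ for all $i\ge2$. Suppose that $\hh$ has $B$ births, that $X$ of its moves are bonds or crossings, and that the counters set in its loadings sum to $W$. Crossings preserve the sum of the counters, while a tick, death or renewal uses up one unit. Hence
\begin{equation}\label{eq:L}
L=B+X+W.
\end{equation}
A tie attaches a new token to an older one, so there are $B-\ell(\mu)$ red and $B-\ell(\nu)$ blue ties. For connected $\hh$ this yields
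\begin{equation}\label{eq:beta}
B+X=\beta(\hh)-1+\ell(\mu)+\ell(\nu).
\end{equation}
In particular, only finitely many connected histories have a given type and a given Betti number.

\subsection{The correspondence theorem}

\begin{theorem}\label{th:formula}
Let $G(z)=\sum_{j=1}^r\gamma_j(1-z)^{-j}$ with $\gamma_j\in\mathbb R$. Each $P^G_g(\mu,\nu)$ is a polynomial, and in $\mathbb R[[t_1,t_2]]$ we have
\begin{equation}\label{eq:main}
\sum_gP^G_g(\mu,\nu)=\sum_{\hh}\gamma(\hh)\,t_2^{\beta(\hh)}\prod_{i=2}^L\frac1{k_i-m_it_1},
\end{equation}
where $\hh$ runs over the connected histories of type $(\mu,\nu)$.
\end{theorem}

We prepare the proof with two lemmas. With the notation \eqref{eq:v}, give an arbitrary history the weight
\[
w(\hh)=(-1)^{\ell(\mu)+\ell(\nu)}\,\theta^{B+X}\,v^W\gamma(\hh)\,\mathrm p_\mu\mathrm q_\nu\prod_{i=1}^L\frac1{k_iv+m_i}.
\]

\begin{lemma}\label{lm:all}
We have $\tau^G=\sum_\hh w(\hh)$, summed over all histories. In each degree the sum converges $\hbar$--adically.
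\end{lemma}

\begin{proof}
Let $S$ be a state with positive counters, and consider the term $\Psi(S^i)$ in Proposition~\ref{prop:rec}(1). If $j_i\ge2$, it is a tick. If $j_i=1$, use relation (2) to move the entry with counter zero to the end of the list, and then apply relation (3). This produces all crossings of that entry with later ones, its death, and its renewals. The other terms of relation (1) are the bonds and the births.

So $(kv+\mathsf E)\Psi(S)$ is a sum over the moves of Definition~\ref{def:hist}, with one change: instead of ties there are colours. At each birth the red token gets a colour $a\in[N]$ and the blue token a colour $a'\in[N]$. Each must differ from the colours of the tokens of the same kind held by other living threads. Births, bonds and crossings carry a factor $\theta$, and a loading carries the factor $f_jx_ay_{a'}$.

Let $\Psi_m(S)$ be the part of degree $m$ in $x$. Start from $\Psi_n(\emptyset)$ and apply this recursion, dividing by $kv+m$ at each step, until $\Psi_0(\emptyset)=1$ is reached. Along any branch there are at most $n$ factors $f_j$ and at most $n$ steps with $k=0$. Every other step gains a power of $\hbar$. The iteration therefore converges, and expresses $\Psi_n(\emptyset)$ as a sum over histories without ties and their admissible colourings.

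Fix a history without ties and colour its tokens arbitrarily. Consider
\[
\prod_{\text{tokens }e}\Big(1-\sum_{e'}\mathbf 1[\text{$e$ and $e'$ have the same colour}]\Big),
\]
where $e'$ runs over the tokens of the same kind as $e$ that other living threads hold when $e$ is created. This product is $1$ for an admissible colouring. Otherwise, look at the first offending token $e$. The corresponding $e'$ still have distinct colours, so the factor of $e$ is $0$. Thus the product is the indicator of admissibility.

Expanding the product amounts to choosing ties, each with a factor $-1$. The total sign is $(-1)^{2B-\ell(\mu)-\ell(\nu)}$. Colours are now only required to be constant on classes of tied tokens, and the sum over them is $\mathrm p_\mu(x)\mathrm q_\nu(y)$. As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:log}
We have $\log\tau^G=\sum_\hh w(\hh)$, summed over connected histories.
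\end{lemma}

\begin{proof}
Each move of a history belongs to one component of its graph. A move does not alter the relative order of the threads in other components. Its legality, and its effect on the order within its own component, depend only on that component. So the moves of a component form a connected history. Conversely, every shuffle of connected histories is a history with these components.

A class of tied tokens stays within one component. Hence all factors of $w$, except possibly the last product, are multiplicative over components.

For the last product, give move $i$ the value $\omega_i=1-v$ if it is a birth, $v$ if it is a death, $1$ if it is a renewal, and $0$ otherwise. The list ends empty, so $k_iv+m_i=\omega_i+\dots+\omega_L$. For a word $\omega$ put $I(\omega)=\prod_i(\omega_i+\dots+\omega_L)^{-1}$. We claim that
\[
\sum_{\text{shuffles $\omega''$ of $\omega$ and $\omega'$}}I(\omega'')=I(\omega)I(\omega')
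\]
whenever $\omega,\omega'$ are suffixes of the words of histories. Every denominator has the form $kv+m$ with $k,m\ge0$ not both zero, so none vanishes. The claim is clear if a word is empty. Otherwise let $\sigma,\sigma'$ be the sums of the two words, and split the shuffles according to their first letter. By induction on the length, the left side equals $(\sigma+\sigma')^{-1}\big(\sigma I(\omega)I(\omega')+\sigma'I(\omega)I(\omega')\big)$, as required.

It follows that the histories with $d$ components contribute $\frac1{d!}\big(\sum_{\text{connected}}w\big)^d$ to the sum in Lemma~\ref{lm:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Let $\hh$ be connected of type $(\mu,\nu)$. Write $\ell=\ell(\mu)+\ell(\nu)$ and $\beta=\beta(\hh)$. The first denominator in $w(\hh)$ is $n$. Since $1/v=-\hbar\alpha$, the others are $v(k_i-m_i\hbar\alpha)$. By \eqref{eq:L} and \eqref{eq:beta},
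\[
(-1)^\ell\theta^{B+X}v^{W-L+1}=(-1)^\ell\theta^{\beta-1+\ell}(-\hbar\alpha)^{\beta-2+\ell}=\alpha^{-1}\hbar^{\ell-2}(-\hbar)^\beta .
\]
Lemma~\ref{lm:log} therefore gives
\[
n\alpha\,[\mathrm p_\mu\mathrm q_\nu]\log\tau^G=\hbar^{\ell-2}\sum_\hh\gamma(\hh)(-\hbar)^{\beta(\hh)}\prod_{i=2}^L\frac1{k_i-m_i\hbar\alpha}.
\]
The sum is the right side of \eqref{eq:main} at $(t_1,t_2)=(\hbar\alpha,-\hbar)$. So the part of degree $2g$ of that right side takes the value $H^G_g$ at $(\alpha,-1)$. It therefore equals $P^G_g$.
\end{proof}

\begin{example}
Take $G=(1-z)^{-1}$, so that all counters are $1$, and $\mu=\nu=(2)$. The history ``birth, renewal, death'' contributes $1/(1-t_1)$. Every other history of this type has two births, the second with both ties. These are followed by $s\ge0$ moves that are bonds or crossings, and then by two deaths. There are $2^{s+1}$ such histories, and each contributes $2^{-s-1}t_2^{s+1}/(1-t_1)$. Hence
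\[
\sum_gP^G_g((2),(2))=\frac1{(1-t_1)(1-t_2)}.
\]
This agrees with the direct computation from $J_{(2)}=\mathrm p_1^2+\alpha\mathrm p_2$ and $J_{(1,1)}=\mathrm p_1^2-\mathrm p_2$, which gives $(t_1G(t_1)-t_2G(t_2))/(t_1-t_2)$.
\end{example}

\subsection{Positivity}
The series $(1-z)^{-j}$ with $1\le j\le r$ form a basis of $\mathbb R[z]/(z^r)$. So Theorem~\ref{th:formula} determines $P^G_g(\mu,\nu)$ for every $G$. It is a polynomial in $t_1,t_2$, and its coefficients depend polynomially on finitely many coefficients of $G$.

\begin{theorem}\label{th:pos}
If $G$ is a Stieltjes weight, then $P^G_g(\mu,\nu)\in\mathbb R_{\ge0}[t_1,t_2]$ for all $g,\mu,\nu$.
\end{theorem}

\begin{proof}
If all $\gamma_j\ge0$, every term of \eqref{eq:main} has non-negative coefficients, because $k_i\ge1$ and $m_i\ge0$. Replacing $z$ by $\varepsilon z$ multiplies $P_g^G$ by a power of $\varepsilon$. So for $\varepsilon>0$ the theorem holds for
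\[
G_\varepsilon(z)=\int_{[0,1/\varepsilon]}(1-\varepsilon z)^{-\lfloor s/\varepsilon\rfloor-1}\,d\pi(s),
\]
which is a finite non-negative combination of the $(1-\varepsilon z)^{-j}$ with $j\ge1$. The coefficient of $z^k/k!$ in the integrand lies between $s^k$ and $(s+k\varepsilon)^k$. By dominated convergence, $G_\varepsilon\to G$ coefficientwise as $\varepsilon\to0$. Non-negativity passes to the limit.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $G$ be a Stieltjes weight.
\begin{enumerate}
\item We have $H^G_g(\mu,\nu;b)=\sum_{i=0}^{2g}(-1)^{2g-i}A_i(1+b)^i$ with all $A_i\ge0$. If this polynomial is non-zero, then $(-1)^{2g}H^G_g(\mu,\nu;b)>0$ for every real $b<-1$.
\item For $\nu=(1^n)$, Theorem~\ref{th:pos} and part {\rm(1)} also hold for the weight $(1+uz)G(z)$ with $u\ge0$. In particular they hold for the weight $\frac{1-(1-t)z}{1-z}$ of \cite{CoDo}, for every $t\ge0$.
\end{enumerate}
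\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{th:pos} at $(t_1,t_2)=(1+b,-1)$. For (2) we may assume $u>0$. Setting all $\mathrm q_k=1/(u\hbar)$ turns $J_\lambda(\mathrm q)$ into $(u\hbar)^{-|\lambda|}\prod_\square(1+u\hbar c_b(\square))$, see \cite[VI.(10.25)]{Mac}. Therefore
\[
P_g^{(1+uz)G}(\mu,(1^n))=\sum_{\nu\vdash n}u^{n-\ell(\nu)}P^G_g(\mu,\nu).
\]
This covers the weight of \cite{CoDo} for $t\ge1$. For $0\le t\le1$ that weight equals $1-t+t/(1-z)$, which is Stieltjes.
\end{proof}

\begin{example}
For $G=e^z$ and $g=1$, the tropical count in \cite{FHKM} gives, in our normalization,
\[
P^G_1((n),(n))=\frac{n^2(n-1)}{24}\Big(3(n-1)(t_1+t_2)^2-(n+1)t_1t_2\Big).
\]
The first term comes from the cover with two twists, and the second from the covers with a cycle. Inside the bracket $t_1t_2$ has coefficient $5n-7$, so for $n\ge2$ the twists outweigh the cycles. Theorem~\ref{th:pos} says that such a cancellation takes place in every genus and for all profiles.
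\end{example}

\section{Schur positivity and log-concavity of one-part numbers}\label{sec:one}

In this section $\mu=(n)$ and $\nu=(1^n)$. Let $Z_n$ be the variety of ideals of colength $n$ in $\mathbb C[x,y]$ supported at the origin. It is projective and irreducible of dimension $n-1$ \cite{Bri}. Let $V$ be the bundle with fibre $\mathbb C[x,y]/I$ at $I$, and let $t_1,t_2$ be the torus weights of the functions $x,y$.

We use the known dictionary between Hilbert schemes and Jack functions. See \cite{LQW} and \cite[Section 2]{Moz}; the torus weights of the latter are opposite to ours. Specialize to $(t_1,t_2)=(\alpha,-1)$, and consider the monomial ideal of $\lambda\vdash n$ in the Hilbert scheme of the plane. At this fixed point:
\begin{itemize}
\item the weights of $V$ are the contents $c_b(\square)$;
\item the Euler class of the tangent space is $(-1)^n\mathrm j_\lambda$;
\item the class of $Z_n$ restricts to $(-1)^nn\alpha\,[\mathrm p_n]J_\lambda$.
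\end{itemize}
The coefficient of $\mathrm p_n\mathrm q_1^n$ is the same in $\tau^G$ and in $\log\tau^G$. Equivariant localization thus gives
\begin{equation}\label{eq:hilb}
P^G_g((n),(1^n))=\int_{Z_n}\mathcal G_{n-1+2g}(V),
\end{equation}
where $\mathcal G_d(V)$ is the part of degree $d$ of the product of $G$ over the Chern roots of $V$.

\begin{theorem}\label{th:one}
Let $G(z)=e^{az}\prod_i(1+u_iz)\prod_i(1-v_iz)^{-1}$, with finitely many factors. Let $P=\sum_{i=0}^{2g}A_it_1^it_2^{2g-i}$ be the coefficient of a monomial in $a,u_i,v_i$ in $P^G_g((n),(1^n))$. Then $P$ is a non-negative combination of Schur polynomials in $t_1,t_2$, and $A_i^2\ge A_{i-1}A_{i+1}$ for $0<i<2g$.
\end{theorem}

\begin{proof}
By \eqref{eq:hilb}, $P$ is zero or a positive multiple of $\int_{Z_n}\mathrm f(V)$, where $\mathrm f$ is a product of elementary and complete symmetric functions $\mathrm e_k$, $\mathrm h_k$. We may assume that $P$ equals this integral.

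The group $GL_2$ acts on $Z_n$ and on $V$. So a rank two bundle $Q$ on a smooth irreducible projective variety $M$ gives a fibration $\mathcal Z\to M$ with fibre $Z_n$, and a bundle $\mathcal V$ on $\mathcal Z$. By the definition of equivariant integration, the push-forward of $\mathrm f(\mathcal V)\cap[\mathcal Z]$ is $P(Q)$, the value of $P$ on the Chern roots of $Q$.

Let $Q$ be globally generated. Then so is $\mathcal V$, because it is a quotient of the pull-back of $\bigoplus_{d<n}\mathrm{Sym}^dQ$. The class $\mathrm h_k(\mathcal V)$ is the push-forward of a power of $c_1(\mathcal O(1))$ from the bundle of rank one quotients of $\mathcal V$. Also $\mathrm e_k(\mathcal V)=\mathrm h_k(\mathcal K^\vee)$, where $\mathcal K\neq0$ is the kernel of a surjection from a trivial bundle onto $\mathcal V$. The bundle $\mathcal K^\vee$ is globally generated too.

Take the fibre product over $\mathcal Z$ of one such projective bundle for each factor of $\mathrm f$. This is an irreducible projective variety $\mathcal W$ with a map $\rho\colon\mathcal W\to M$. It carries base point free divisor classes $\xi_1,\dots,\xi_s$, not necessarily distinct, such that
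\[
P(Q)=\rho_*(\xi_1\cdots\xi_s\cap[\mathcal W]).
\]
In particular $P(Q)$ is an effective class.

First let $M$ be the Grassmannian of two-dimensional quotients of $\mathbb C^{2g+2}$, with its universal quotient $Q$. The Schur polynomials of degree $2g$ in the roots of $Q$ are the Schubert classes of codimension $2g$. Effective classes are non-negative combinations of Schubert classes, so $P$ is Schur positive.

Next let $M=\mathbb P^{2g}\times\mathbb P^{2g}$ and $Q=\mathcal O(1,0)\oplus\mathcal O(0,1)$. Let $\eta_1,\eta_2$ be the pull-backs to $\mathcal W$ of the two hyperplane classes. Then
\[
A_i=\int_{\mathcal W}\eta_1^{2g-i}\eta_2^{i}\,\xi_1\cdots\xi_s .
\]
The Khovanskii--Teissier inequality \cite[Section 1.6]{Laz} states that
\[
\Big(\int\eta_1\eta_2\delta\Big)^2\ge\Big(\int\eta_1^2\delta\Big)\Big(\int\eta_2^2\delta\Big)
\]
on an irreducible projective variety, if $\eta_1,\eta_2$ are nef and $\delta$ is a product of nef divisor classes of complementary degree. We apply it with $\delta=\eta_1^{2g-i-1}\eta_2^{i-1}\xi_1\cdots\xi_s$.
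\end{proof}

\begin{remark}\label{rem:three}
We leave two questions open. The first is whether Theorem~\ref{th:pos} holds for the weights $\prod_i(1+u_iz)$ with $u_i\ge0$ and arbitrary profiles.

The second is whether the coefficients of the $b$--conjecture, with three arbitrary profiles, are non-negative in $t_1,t_2$. The coefficient of $t_1^{2g}$ is the coefficient of $b^{2g}$, so this would prove the non-negativity of the top coefficient in that conjecture. Our proof does not extend as it stands. Proposition~\ref{prop:rec}(2) uses that exchanging two $x$--variables in $\Omega_S$ is the same as exchanging two $y$--variables, and we know no substitute for this with three alphabets.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} H.~Ben Dali, \emph{Integrality in the Matching-Jack conjecture and the Farahat--Higman algebra}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{BCD} V.~Bonzom, G.~Chapuy, M.~Do\l{\k e}ga, \emph{$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral}, Int. Math. Res. Not. (2023).

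\bibitem{Bri} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$}, Invent. Math. 41 (1977).

\bibitem{CM} E.~Carlsson, A.~Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.07773.

\bibitem{CD} G.~Chapuy, M.~Do\l{\k e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022).

\bibitem{CoDo} X.~Coulter, N.~Do, \emph{From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys--Murphy elements}, arXiv:2506.04002.

\bibitem{DF} M.~Do\l{\k e}ga, V.~F\'eray, \emph{Cumulants of Jack symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Dun} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989).

\bibitem{FHKM} R.~Fesler, M.~A.~Hahn, M.~Karev, H.~Markwig, \emph{A refined twist on Hurwitz numbers}, arXiv preprint (2025).

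\bibitem{GGN} I.~P.~Goulden, M.~Guay-Paquet, J.~Novak, \emph{Monotone Hurwitz numbers and the HCIZ integral}, Ann. Math. Blaise Pascal 21 (2014).

\bibitem{GJ} I.~P.~Goulden, D.~M.~Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{Gra} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. 109 (2001).

\bibitem{GPH} M.~Guay-Paquet, J.~Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. 58 (2017).

\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012).

\bibitem{KS} F.~Knop, S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

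\bibitem{LQW} W.-P.~Li, Z.~Qin, W.~Wang, \emph{The cohomology rings of Hilbert schemes via Jack polynomials}, CRM Proc. Lecture Notes 38 (2004).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Moz} S.~Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem{Opd} E.~M.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995).

\bibitem{Sahi} S.~Sahi, \emph{A new scalar product for nonsymmetric Jack polynomials}, Int. Math. Res. Not. (1996).

\bibitem{Thi} J.-Y.~Thibon, \emph{An operator $b$-positivity conjecture for Jack characters}, arXiv:2611.26439.

\bibitem{WF} N.~S.~Witte, P.~J.~Forrester, \emph{Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities}, J. Math. Phys. 55 (2014).

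\end{thebibliography}

\end{document}
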